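\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hmargin=1.05in,vmargin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\curl}{curl}

\title[Exact realization for the Steklov problem on forms]{Exact realization, the equality case, and attainment for the Steklov problem on differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a compact connected oriented manifold of dimension $2p+2\geq4$ with connected boundary, and fix any boundary metric. We prove that a finite part of the Hodge star on middle-degree harmonic fields can be prescribed exactly by a smooth metric on $M$. This has three consequences for Karpukhin's Steklov operator on $p$-forms. First, every filling of the sphere carries a metric, not locally conformally flat, that shares any given finite number of Steklov eigenvalues and eigenforms with the Euclidean ball. So Karpukhin's rigidity conjecture fails even up to conformal equivalence or homeomorphism. Second, we determine exactly which manifolds and boundary metrics admit equality in his Hersch--Payne--Schiffer inequality on an initial range of indices. Third, each Steklov eigenvalue attains its supremum over the metrics with the given boundary metric. In particular, on the ball with round boundary the inequality is an equality for some smooth metric at each index. These results strengthen the non-rigidity and asymptotic sharpness theorems of Chen, Huang, and Liao.
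\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M^n$ is a compact connected oriented manifold with boundary $\Sigma\neq\emptyset$, and $i:\Sigma\to M$ is the inclusion. Given a smooth metric $g$ with outward unit normal $\nu$, Karpukhin's Steklov operator \cite{Karpukhin} on $p$-forms is
\[
 \Lambda_g\varphi=i^*\iota_\nu d\omega,\qquad\text{where}\quad
 \Delta_g\omega=0,\quad d^*\omega=0,\quad i^*\omega=\varphi .
\]
On coclosed forms it has discrete spectrum $0\leq\sigma^{(p)}_1\leq\sigma^{(p)}_2\leq\cdots$. The multiplicity of zero is the rank $I_p$ of $H^p(M)\to H^p(\Sigma)$, where cohomology has real coefficients. We write $\ts_m=\sigma^{(p)}_{m+I_p}$ for the positive eigenvalues. The survey \cite[\S7]{CGGS} gives background. Recent work concerns the symbol of $\Lambda_g$ \cite{CHL}, the inverse problem \cite{JinWang}, and warped products \cite{LiuXiong}.

We work in the critical dimension $n=2p+2$, where $\Lambda_g$ is unchanged by conformal factors equal to one on $\Sigma$. Let $\lambda_j^{\prime(p)}$ be the Hodge eigenvalues of $\Sigma$ on coclosed $p$-forms. Karpukhin \cite[Theorem~2.11]{Karpukhin} proved the Hersch--Payne--Schiffer inequality
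\begin{equation}\label{eq:HPS}
 \ts_m^{\,2}\leq\lambda^{\prime(p)}_{I_p+b_{p+1}(M)+2m-1},\qquad m\geq1.
\end{equation}
The Euclidean ball gives equality for $m\leq D_p/2$, where $D_p=\binom{2p+2}{p+1}$. He conjectured that this property characterizes the ball and that \eqref{eq:HPS} is asymptotically sharp for all $m$ \cite[Conjectures~2.12 and~2.13]{Karpukhin}.

\subsection{The two questions}
Chen, Huang, and Liao \cite{CHL} disproved the first conjecture by deforming the ball conformally. They proved asymptotic sharpness with a degenerating family in which the number of boundary spheres grows with $m$. Two questions remain.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{The equality case.} Does equality for $m\leq D_p/2$ force $M$ to be conformal to a ball? If not, what does it force?
\item \emph{Attainment.} Does a smooth metric give equality at a given index $m$? Can $M$ and the boundary metric be prescribed?
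\end{enumerate}
For simply connected surfaces, conformal rigidity holds at $m=1$ and equality never occurs for $m\geq2$; see \cite[Theorem~2.3]{FraserSchoen}. We show that both answers are reversed when $p\geq1$.

\subsection{Main results}
Put $k=p+1$ and fix a metric $h$ on $\Sigma$. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $\sqrt{\Delta_\Sigma}$ on coexact $p$-forms. Let $b$ be the rank of the intersection form on $H^k(M,\Sigma)$. As we check in Section~\ref{sec:prelim}, \eqref{eq:HPS} says that
\begin{equation}\label{eq:HPS2}
 \ts_m\leq\mu_{b+2m-1}.
\end{equation}
Put $\curl=*_hd_\Sigma$ on $p$-forms, and let $c=1$ for even $k$ and $c=\sqrt{-1}$ for odd $k$. Then $c\curl$ is self-adjoint, and its square is $\Delta_\Sigma$ on coexact forms. We denote its nonzero eigenvalues by $\pm\mu_j^\pm$, where $0<\mu^\pm_1\leq\mu_2^\pm\leq\cdots$. Let $b^+$ and $b^-$ be the positive and negative indices of the Hermitian form $c\int_M\bar F\wedge G$ on $H^k(M,\Sigma;\mathbb C)$. Thus $b=b^++b^-$. For even $p$, conjugation gives $\mu_j^+=\mu_j^-$ and $b^+=b^-$.

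\begin{theorem}\label{thm:main}
Let $p\geq1$, $n=2p+2$, let $\Sigma$ be connected, and let $h$ be any metric on $\Sigma$. Fix $m\geq1$ and $L>1$. Let $E_0$ be a finite-dimensional $\curl$-invariant space of real coexact $p$-forms, on whose complexification $c\curl$ has $m-1+b^-$ positive and $m-1+b^+$ negative eigenvalues. Then $M$ has a smooth metric $g$, equal to $dt^2+h$ near $\Sigma$ and not locally conformally flat, such that the spectrum of $\Lambda_g$ in $(0,L]$ consists exactly of
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $m-1$ eigenvalues smaller than $1/L$, and
\item the eigenvalues at most $L$ of $\sqrt{\Delta_\Sigma}$ on the coexact forms orthogonal to $E_0$, with the same eigenforms.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ball}
Let $p\geq1$, $L\geq p+1$, and let $M^{2p+2}$ be any manifold as above with boundary $\mathbb S^{2p+1}$. Then $M$ has a metric that is not locally conformally flat, agrees near $\Sigma$ with the Euclidean unit ball, and has the same Steklov eigenvalues and eigenforms as that ball up to level $L$. If $b\leq1$, it gives equality in \eqref{eq:HPS} for all $m\leq D_p/2$.
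\end{corollary}

This applies to the ball itself and to its connected sums with copies of $\mathbb S^1\times\mathbb S^{n-1}$. So equality in the initial range determines neither the conformal class nor the topology. The next theorem says what it does determine. Delete $\mu_1^+,\dots,\mu^+_{b^-}$ and $\mu^-_1,\dots,\mu^-_{b^+}$ from the list $(\mu_j)$, and call the remaining terms $\mu_1^\circ\leq\mu_2^\circ\leq\cdots$.

\begin{theorem}\label{thm:classification}
Let $p\geq1$, $n=2p+2$, and $m_0\geq1$. Consider the following property of $(M,h)$: some smooth metric on $M$ inducing $h$ gives equality in \eqref{eq:HPS} for all $m\leq m_0$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $\Sigma$ is connected, it holds if and only if $\mu^\circ_m=\mu_{b+2m-1}$ for all $m\leq m_0$.
\item If $b=0$, it holds if and only if $\Sigma$ is connected and either $m_0=1$ or $\mu_2=\mu_{2m_0-1}$.
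\end{enumerate}
\end{theorem}

Part (b) shows that Theorem~\ref{thm:main} fails without connectedness of $\Sigma$. For a single index we have the following result.

\begin{theorem}\label{thm:attain}
Let $p\geq1$, $n=2p+2$, and let $\Sigma$ be connected. For every $h$ and every $m\geq1$, the supremum of $\ts_m$ over the smooth metrics on $M$ inducing $h$ is attained, and it equals
\begin{equation}\label{eq:max}
 \min\bigl\{\mu^+_{m+b^-},\ \mu^-_{m+b^+}\bigr\}.
\end{equation}
In particular, a smooth metric gives equality in \eqref{eq:HPS} at the index $m$ for every such $(M,h)$ when $p$ is even, and on the ball with round boundary for every $p\geq1$.
\end{theorem}

We do not decide whether the ball is rigid among Euclidean domains, and we do not classify disconnected boundaries with $b>0$.

\subsection{Method and relation to previous work}
The existence statements all follow from Theorem~\ref{thm:realization}, which prescribes the Hodge star on finitely many harmonic fields of degree $k$. This contrasts with the theorem of Jin and Wang \cite{JinWang} that the whole operator $\Lambda_g$ determines an analytic metric up to conformal equivalence.

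We first solve the problem approximately in $L^2$. We concentrate closed forms near submanifolds, averaging over translated grids as in the Federer--Fleming deformation theorem \cite{FF}, and then cancel the crossings using Whitehead products. Whitehead products were used in a related way for middle-dimensional systoles by Babenko, Katz, and Suciu \cite{BKS}. An analogous approximate statement on closed manifolds is Scaduto's theorem that the period map has dense image \cite{Scaduto}.

Removing the error means satisfying infinitely many conditions. We regard the equation in a collar as a control system, in which the control is the function $N$ in $N^2dt^2+h$, and we compute the Lie algebra of this system. We then correct the error in thin layers accumulating at $\Sigma$. In each layer we linearize about a small nonconstant control. That idea comes from Coron's return method \cite{Coron} and Sontag's nonsingular controls \cite{Sontag}. Unwanted high-frequency eigenvalues are excluded by the cylinder estimate of \cite[\S6]{CHL}.

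Section~\ref{sec:prelim} states the realization theorem. Section~\ref{sec:approx} contains the approximation argument, Section~\ref{sec:Lie} the Lie algebra computation, and Section~\ref{sec:exact} the iteration. The results above are deduced in Section~\ref{sec:spectral}.

\section{Preliminaries}\label{sec:prelim}

From now on $n=2k$ and $k=p+1\geq2$. We use boundary Hodge theory as presented in \cite{Schwarz}.

\subsection{Classes of harmonic fields}
Set
\[
 \V=\V(M)=\{F\in\Omega^k(M):dF=0\}\big/\{d\omega:i^*\omega=0\}.
\]
A class $w\in\V$ has a trace $i^*w\in\Omega^k(\Sigma)$ and an image in $H^k(M)$. The integral of the wedge product defines a bilinear form $Q$ on $\V$, with $Q(w',w)=(-1)^kQ(w,w')$. The classes with zero trace form the subspace $R=H^k(M,\Sigma)$, and $Q$ pairs $R$ perfectly with $H^k(M)$.

Given $g$, each class contains a unique harmonic field, that is, a closed and coclosed form. It is smooth and minimizes the $L^2$ norm in the class. The Hodge star therefore induces a map $J_g:\V\to\V$.

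For $\varphi\in\Omega^p(\Sigma)$, let $[\varphi]\in\V$ be the class of $d\omega$, where $i^*\omega=\varphi$, and let $F_\varphi$ be its harmonic field. The quadratic form of $\Lambda_g$ is $q_g(\varphi)=\|F_\varphi\|^2=Q([\varphi],J_g[\varphi])$. Since $*_h^2=1$, Stokes' theorem gives
\begin{equation}\label{eq:LambdaJ}
 Q([\varphi],w)=\int_\Sigma\varphi\wedge i^*w,\qquad
 \Lambda_g\varphi=*_h\,i^*J_g[\varphi].
\end{equation}
The kernel of $\Lambda_g$ on coclosed forms is the space $K$ of harmonic forms representing the image of $H^p(M)$. By duality, $K$ is the annihilator of the image of $H^k(M)$ in $H^k(\Sigma)$. Hence $b_p(\Sigma)=I_p+I_k$. Also $b_k(M)=b+I_k$, so \eqref{eq:HPS} is equivalent to \eqref{eq:HPS2}.

\subsection{The realization theorem}
Let $W\subset\V$ be a finite-dimensional subspace containing $R$, and let $J$ be an endomorphism of $W$. We call $(W,J)$ \emph{admissible} if
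\begin{enumerate}
\item[(A1)] $J^2=(-1)^k$, and $Q(w,Jw')$ is an inner product on $W$;
\item[(A2)] for $0\ne w\in W$, there is no point at which both $i^*w$ and $i^*Jw$ vanish to infinite order.
\end{enumerate}
Fix a collar $[0,1]\times\Sigma$ with inward coordinate $t$, and write $M_T=M\setminus\{t<T\}$.

\begin{theorem}\label{thm:realization}
Let $\Sigma$ be connected and let $(W,J)$ be admissible. Then $M$ has a smooth metric $g$ with $J_g|_W=J$. It can be chosen to agree with $dt^2+h$ to infinite order along $\Sigma$ and not to be locally conformally flat.
\end{theorem}

The following notation is used in the proof. Take a basis $w_1,\dots,w_r$ of $W$ that is orthonormal for (A1), and write $Jw_i=\sum_j J_{ij}w_j$. Then $J\tr=J^{-1}=(-1)^kJ$ and $Q(w_i,w_j)=J_{ij}$. Let $F_0$ be a column of closed forms representing the $w_i$. We choose it to equal, on the collar, the pullback of its trace $\alpha_0$. Put
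\[
 \X=\{F_0+d\omega:\omega\in H^1\Omega^p(M;\R^r),\ i^*\omega=0\},\qquad
 \epsilon_g(F)=\|{*_gF}-JF\|_{L^2(M,g)} .
\]
Expanding the square gives
\begin{equation}\label{eq:defect}
 \epsilon_g(F)^2=2\|F\|^2_{L^2(M,g)}-2r\qquad(F\in\X).
\end{equation}
So the harmonic element of $\X$ minimizes $\epsilon_g$, and $J_g|_W=J$ if and only if $\inf_\X\epsilon_g=0$.

For a domain $X$ let $Q_X(F)=\int_XF\wedge F\tr$. The matrix $\int_XF\wedge(*F)\tr$ is symmetric, and $Q_X(F)\tr=(-1)^kQ_X(F)$. Therefore
\begin{equation}\label{eq:commute}
 |[J,Q_X(F)]|\leq2\|F\|_{L^2(X)}\|{*F}-JF\|_{L^2(X)} .
\end{equation}

\subsection{The equation in a collar}
Let $g=N^2dt^2+h$ with $N=N(t,x)>0$. Let $F=\alpha_0+d\phi$, where $\phi(t)$ is a tangential $p$-form. Then $F=\alpha+dt\wedge\dot\phi$ with $\alpha=\alpha_0+d_\Sigma\phi$. The volume form is $-N\,dt\wedge dV_h$, and comparing components gives
\begin{equation}\label{eq:collar}
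 |{*_gF}-JF|_g=\sqrt2\,N^{-1}|\dot\phi-A_N\alpha|_h,\qquad A_N=-NJ*_h .
\end{equation}
We use the notation $A_f$ for functions $f$ of any sign.

\section{Closed forms of small energy}\label{sec:approx}

\begin{proposition}\label{prop:null}
Let $X$ be a compact connected oriented $2k$-manifold with nonempty boundary, let $F$ be a smooth closed $\R^r$-valued $k$-form on $X$, and let $\eta>0$. There are a smooth form $\xi$ vanishing near $\partial X$ and a smooth metric $g$, equal to any given one near $\partial X$, such that
\[
 \|F+d\xi\|^2_{L^2(X,g)}\leq C_0|Q_X(F)|+\eta .
\]
The constant $C_0$ depends only on $k$ and $r$.
\end{proposition}

\subsection{The pointwise cost}
Let $e(F)$ be the density $\inf|F|_g^2\,dV_g$, the infimum being taken separately at each point over all inner products. Clearly $|F\wedge F\tr|\leq e(F)$.

\begin{lemma}\label{lem:cost}
\textup{(a)} The infimum of $\|F\|^2_{L^2(X,g)}$ over the smooth metrics equal to a given one near $\partial X$ is $\int_Xe(F)$.

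\textup{(b)} If $\iota_vF=0$ for some vector $v\neq0$, then $e(F)=0$ at that point. In particular, $e(F)=0$ wherever $F$ is locally pulled back from dimension $k+1$.

\textup{(c)} If $F=\sum_{a=1}^A\ell_a\Theta_a$ with $\ell_a\in\R^r$ and $\Theta_a$ decomposable, then in any reference metric
\[
 e(F)\leq4A\sum_{a\neq a'}|\ell_a||\ell_{a'}||\Theta_a||\Theta_{a'}|\,dV .
\]
\end{lemma}
\begin{proof}
(a) Take a $C^0$-dense sequence of smooth metrics $g_i$. The densities $\min_{i\leq j}|F|^2_{g_i}dV_{g_i}$ decrease to $e(F)$. Each is the energy density of a measurable metric with two-sided bounds. Approximate that metric almost everywhere by smooth ones with uniform bounds and the given boundary germ, and use dominated convergence.

(b) Let the length of $v$ tend to zero. For the last claim, note that $k+1<2k$.

(c) Let $x=|\ell_1||\Theta_1|$ be the largest of the numbers $|\ell_a||\Theta_a|$, and let $y$ be the sum of the others. For $s\geq1$, multiply the norm by $s^{-1/k}$ on the covectors dividing $\Theta_1$ and by $s^{1/k}$ on their orthogonal complement. The volume is unchanged, so $e(F)\leq(x/s+sy)^2dV$. Take $s^2=Ax/y$, or let $s\to\infty$ if $y=0$.
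\end{proof}

Fix a nonnegative radial $k$-form $\theta$ of integral one, supported in $\{|x|\leq1/2\}\subset\R^k$. A \emph{crossing} with weights $\ell,\ell'\in\R^r$ is a positively oriented copy of $\mathbb B^k\times\mathbb B^k$ carrying the form $\ell\,\theta(x)+\ell'\theta(y)$. On a crossing,
\begin{equation}\label{eq:crossing}
 \int e(F)\leq C|\ell||\ell'|,\qquad
 \int F\wedge F\tr=\ell(\ell')\tr+(-1)^k\ell'\ell\tr .
\end{equation}

A \emph{tubular form} is a pullback $v^*\Phi$ of the following kind. The map $v$ takes values in a finite wedge $Y$ of $k$-spheres, and $\Phi$ is an $\R^r$-valued $k$-form on $Y$ vanishing near the base point. Maps to such wedges are always taken continuous, and smooth off the preimage of the base point. Near its boundary a crossing is tubular with $Y=\mathbb S^k\vee\mathbb S^k$, and the boundary map is the Whitehead product of the two inclusions.

Suppose that $\kappa:Y\to Y'$ is a based map and that $\kappa^*\Phi'$ has the same integral as $\Phi$ over each sphere. Then $\kappa^*\Phi'-\Phi=d\beta$, with $\beta$ vanishing near the base point. For a cutoff function $\chi$, the closed form
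\begin{equation}\label{eq:interp}
 v^*\Phi+d(\chi\,v^*\beta)
\end{equation}
interpolates between $v^*\Phi$ and $(\kappa\circ v)^*\Phi'$. It is locally pulled back from $\mathbb S^k\times\R$, so its cost $e$ is zero.

\subsection{Concentration and cancellation}
\begin{proof}[Proof of Proposition~\ref{prop:null}]
By Lemma~\ref{lem:cost}(a), it is enough to bound $\int_Xe(F+d\xi)$.

\emph{Step 1: decomposition.} We use a theorem of Serre \cite{Serre}: on a finite complex of dimension less than $2k$, every integral cohomology class of degree $k$ has a nonzero multiple pulled back from $\mathbb S^k$. Since $\partial X\neq\emptyset$, the manifold $X$ is homotopy equivalent to such a complex. Moreover, every exact $k$-form is a finite sum of forms $df_1\wedge\dots\wedge df_k$. Hence
\[
 F=\sum_{a=1}^A\ell_a\,u_a^*\theta_a ,
\]
with smooth maps $u_a:X\to\mathbb S^k=\R^k\cup\{\infty\}$ and $k$-forms $\theta_a$ compactly supported in $\R^k$.

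\emph{Step 2: concentration.} Let $0<\varrho<\delta$. The constants in this step are independent of $\varrho$ and $\delta$. Choose $s_a\in[0,1]^k$ independently and uniformly at random. Fix $\chi_0\in C_c^\infty(\R^k)$ whose integer translates sum to one. Split $\theta_a$ into the pieces $\chi_0((y-z)/\delta)\theta_a$, where $z\in\delta(\Z^k+s_a)$. Each piece has integral $O(\delta^k)$. Replace it by a multiple of $\theta$, rescaled to the ball of radius $\varrho$ about $z$, with the same integral. The sum $\theta'_a$ of these replacements satisfies $\mathbb E|\theta_a'(y)|\leq C$ for every $y$.

A smooth $k$-form $f$ of integral zero, supported in a ball in $\R^k$, has a smooth primitive supported in that ball and bounded by $C\int|f(y')||y-y'|^{1-k}dy'$. This is Bogovski\u{\i}'s formula \cite[\S III.3]{Galdi}. Apply it to each piece, on a ball of radius $C\delta$. We obtain $\theta_a'-\theta_a=d\beta_a$ with $\mathbb E|\beta_a(y)|\leq C\delta$.

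Let $t$ be a collar coordinate on $X$, and let $\chi$ vanish near $0$ and equal one on $[1/2,\infty)$. Put
\[
 F_1=\sum_a\ell_a\Theta_a,\qquad \Theta_a=u_a^*\theta_a+d\bigl(\chi(t/\delta)\,u_a^*\beta_a\bigr).
\]
Each $\Theta_a$ is locally pulled back from $\mathbb S^k\times\R$, so it is decomposable. The $\Theta_a$ are independent, and $\mathbb E|\Theta_a|\leq C$ pointwise. Lemma~\ref{lem:cost}(c) gives $\mathbb E\int_{\{t\leq\delta\}}e(F_1)\leq C\delta$.

Apply Sard's theorem to the pairs and triples of maps $u_a$. Almost surely, the finitely many fibres $u_a^{-1}(z)$ that occur meet transversally, with no triple point and no intersection on $\{t=\delta\}$. By Fatou's lemma we can fix such shifts so that
\begin{equation}\label{eq:layercost}
 \int_{\{t\leq\delta\}}e(F_1)\leq C\delta
\end{equation}
along a sequence $\varrho\to0$. Choose a closed ball $B\subset X\setminus\{t\leq\delta\}$ whose interior contains all intersection points in that region, and then take $\varrho$ small in this sequence. On $X\setminus\{t\leq\delta\}$ the form $F_1=\sum\ell_au_a^*\theta'_a$ is tubular outside finitely many crossings, all inside $B$. A negatively oriented crossing is made positive by reflecting $x$ and changing the sign of $\ell$. By \eqref{eq:layercost} and Stokes' theorem,
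\begin{equation}\label{eq:QB}
 |Q_B(F_1)|\leq|Q_X(F)|+C\delta .
\end{equation}

\emph{Step 3: cancellation.} Let $\lambda$ be a large integer. Write each weight as $\ell=\ell_0+\ell_1$, with $\ell_0\in\lambda^{-1}\Z^r$ and $|\ell_1|=O(1/\lambda)$. For every biadditive product with $[x,y]=(-1)^k[y,x]$, summation over the crossings gives
\begin{equation}\label{eq:Whitehead}
 \sum[\ell,\ell']=\sum_{i\leq j}[n_{ij}e_i/\lambda,\,e_j/\lambda]
 +\sum\bigl([\ell_1,\ell']+[\ell_0,\ell_1']\bigr).
\end{equation}
Here $(e_i)$ is the standard basis, the integers $n_{ij}$ do not depend on the product, and we take $n_{ii}\in\{0,1\}$ if $k$ is odd. Using the product in \eqref{eq:crossing}, we find $|n_{ij}|/\lambda^2\leq|Q_B(F_1)|+O(1/\lambda)$.

Place disjoint new crossings in $B$, one for each term on the right of \eqref{eq:Whitehead}. Their total cost is at most $C_0|Q_B(F_1)|+O(1/\lambda)$. The vectors $e_i/\lambda$ and all the old and new weights generate a free abelian group $\Gamma\subset\R^r$ of finite rank. Let $Y'$ be a wedge of spheres indexed by a basis of $\Gamma$, and let $\Phi'$ have the basis vectors as its integrals. Integration of $\Phi'$ identifies $\pi_k(Y')$ with $\Gamma$.

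By \eqref{eq:interp}, in thin shells along $\partial B$ and along the boundaries of the new crossings we can pass, at zero cost, to pullbacks of $\Phi'$. The resulting map $\partial B\to Y'$ extends over the complement of the old crossings. So its class in $\pi_{2k-1}(Y')$ is the left side of \eqref{eq:Whitehead}, read with Whitehead products. Since $k\geq2$, the space $Y'$ is simply connected and these products are biadditive with the required symmetry. By \eqref{eq:Whitehead}, the boundary maps extend over the complement of the new crossings in $B$. We pull back $\Phi'$ by the extension, again at zero cost.

This gives a smooth closed form $F_2$ that differs from $F_1$ only inside $B$, and hence by the differential of a form supported there. By \eqref{eq:layercost} and \eqref{eq:QB},
\[
 \int_Xe(F_2)\leq C_0|Q_X(F)|+C\delta+O(1/\lambda).
\]
Take $\delta$ small and then $\lambda$ large.
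\end{proof}

\section{The Lie algebra of the collar equation}\label{sec:Lie}

In this section $d=d_\Sigma$. Consider differential operators from $\Omega^k(\Sigma;\R^r)$ to $\Omega^p(\Sigma;\R^r)$, with the associative product $P\cdot P'=PdP'$ and its commutator. Write $P\equiv P'$ if $P-P'$ maps closed forms to exact forms. This relation respects the product.

Given functions $N_0=1,N_1,\dots,N_{n_1}$ on $\Sigma$, put $T_iP=[P,A_{N_i}]$. For a word $I=(i_1,\dots,i_l)$ put $T_I=T_{i_1}\circ\dots\circ T_{i_l}$. Let $B(u)$ be a family of operators depending linearly on a section $u$ of a vector bundle. We call it \emph{generated} if
\[
 B(u)\equiv\sum_IT_IA_{D_Iu}
\]
for finitely many functions $N_i$, words $I$, and linear differential operators $D_I$, all independent of $u$. Sums of generated families are generated. By the Jacobi identity, so is the bracket of a generated family with one fixed member of another.

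\subsection{Generation}
Let $P:\Omega^k(\Sigma)\to\Omega^p(\Sigma)$ be a differential operator, acting componentwise on columns. Define $P^t$ by $\int P\gamma\wedge\gamma'=\int P^t\gamma'\wedge\gamma$.

\begin{lemma}\label{lem:generate}
As $P$ ranges over the real operators of order at most $l$, the families $J(P+P^t)$ and $P+(-1)^pP^t$ are generated.
\end{lemma}
\begin{proof}
\emph{Step 1: order zero.} The Leibniz rule gives $[A_f,A_{f'}]=\pm\iota_X$ with $X^\flat=f\,df'-f'df$. Every one-form is a finite sum of such forms, so we may bracket with any fixed $\iota_X$. For a bundle map $S:\Lambda^k\to\Lambda^p$, Cartan's formula gives
\[
 [\iota_X,fJS]\equiv(Xf)JS+fJ\mathcal L_XS .
\]
Hence $f\mapsto fJS$ is generated whenever $S$ is an iterated Lie derivative of $*_h$.

These derivatives are sections of the subbundle $\mathcal S$ spanned by the Hodge stars of all inner products. Using vector fields that vanish at a point $x$, we see that their values at $x$ span a $\mathfrak{gl}(T_x\Sigma)$-invariant space containing $*_h$. That space is therefore $\mathcal S_x$. By compactness finitely many of them span $\mathcal S$, so $S\mapsto JS$ is generated for sections $S$ of $\mathcal S$.

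We now work in a chart, with coefficients supported in an arbitrary fixed compact set, and $\chi$ denotes a cutoff equal to one near that set. For constant $p$-forms $a,a'$ and a scalar differential operator $Z$, define
\[
 E_{aa'}(Z)\gamma=Z\Bigl(\frac{a'\wedge\gamma}{dx}\Bigr)a,\qquad
 \partial_{aa'}f=\frac{a\wedge df\wedge a'}{dx}.
\]
Then $\partial_{a'a}=(-1)^p\partial_{aa'}$, $E_{aa'}(Z)^t=E_{a'a}(Z^t)$, and
\[
 E_{a_1a_2}(Z)\cdot E_{a_3a_4}(Z')=E_{a_1a_4}(Z\partial_{a_2a_3}Z').
\]
Let $a$ be decomposable. Then $\partial_{aa}=0$, because $p\geq1$. Shrinking the metric along the $k$-plane $\ker a$ exhibits $E_{aa}(1)$ as a limit of multiples of Hodge stars. So $f\mapsto JE_{aa}(f)$ is generated.

\emph{Step 2: derivatives along $\ker a$.} Let $a'$ be decomposable with $a\wedge a'\neq0$. The vector $\partial_{aa'}$ can be any nonzero element of $\ker a$, and
\[
 \bigl[JE_{aa}(Z),[JE_{aa}(\chi),JE_{a'a'}(\chi)]\bigr]
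 =\pm JE_{aa}(Z\partial_{aa'}^2+\partial_{aa'}^2Z).
\]
Real symmetric scalar operators have even order, and squares of linear forms span the quadratic forms. By induction on the order, $JE_{aa}(Z)$ is generated for $Z=Z^t$ of bounded order involving only derivatives along $\ker a$.

\emph{Step 3: all derivatives.} Choose linear coordinates $(x_0,y,z)\in\R\times\R^p\times\R^p$ with $\partial_{aa'}=\partial_0$, $\ker a=\langle\partial_0,\partial_y\rangle$, and $\ker a'=\langle\partial_0,\partial_z\rangle$. Let $Z$ and $Z'$ be symmetric operators along $\ker a$ and $\ker a'$, respectively. With $H=Z\partial_0Z'$,
\begin{equation}\label{eq:mixed}
 [JE_{aa}(Z),JE_{a'a'}(Z')]=\pm\bigl(E_{aa'}(H)+(-1)^pE_{aa'}(H)^t\bigr).
\end{equation}
The ordinary commutators of $H$ with coordinates are sums of operators of the same type:
\begin{align*}
 Hy_1-y_1H&=2Z\partial_0(y_1Z')-(Zy_1+y_1Z)\partial_0Z',\\
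 Hz_1-z_1H&=Z\partial_0(Z'z_1+z_1Z')-2(z_1Z)\partial_0Z',\\
 Hx_0-x_0H&=Z\partial_0(x_0Z')-(x_0Z)\partial_0Z'.
\end{align*}
In the last line we assume that $Z$ and $Z'$ do not involve $\partial_0$.

Consider a monomial $f\partial_0^j\partial_y^\beta\partial_z^{\beta'}$. Let $Z$ and $Z'$ be the symmetrizations of $f\partial_0^{\max(j-1,0)}\partial_y^\beta$ and $\chi\partial_z^{\beta'}$, with an extra factor $\partial_{y_1}$ or $\partial_{z_1}$ inserted if needed to make the order even. The commutators above remove the extra factors from the principal part of $H$, and remove $\partial_0$ when $j=0$. We obtain a nonzero multiple of the monomial plus terms of lower order. Only $Z$ depends on $f$. By \eqref{eq:mixed} and induction on the order, $E_{aa'}(H)+(-1)^pE_{aa'}(H)^t$ is generated for all $H$ of bounded order. The tensors $a\otimes a'$ considered span $\Lambda^p\otimes\Lambda^p$. A partition of unity now shows that $P+(-1)^pP^t$ is generated.

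In particular, $E_{aa}(Z)$ is generated for $Z^t=(-1)^pZ$. For such $Z$,
\[
 [E_{aa}(Z),JE_{a'a'}(Z')]=J\bigl(E_{aa'}(H)+E_{aa'}(H)^t\bigr).
\]
Repeat the preceding argument with these $Z$, whose orders have the parity of $p$. This shows that $J(P+P^t)$ is generated.
\end{proof}

\subsection{The linearized problem}

\begin{lemma}\label{lem:solve}
Let $\Sigma$ be connected and $(W,J)$ admissible. There are functions $N_0=1,N_1,\dots,N_{n_1}$ with $|N_i|\leq1$ and integers $s_0,l_0$ with the following property. Let $\alpha$ be closed and sufficiently $C^{l_0}$-close to $\alpha_0$. For $\Psi\in\Omega^p(\Sigma;\R^r)$ put $\Xi=\int_\Sigma\Psi\wedge\alpha\tr$. Then there are functions $f_I$ and a form $\vartheta$ such that, for every $l$,
\[
 \Bigl\|\sum_{|I|\leq s_0}(T_IA_{f_I})\alpha-\Psi-d\vartheta\Bigr\|_{C^1}
 \leq C\bigl|[J,\Xi+(-1)^k\Xi\tr]\bigr|,\qquad
 \|f_I\|_{C^l}\leq C_l\|\Psi\|_{C^{l+l_0}} .
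\]
The constants are uniform when $\alpha$ stays in a bounded subset of $C^\infty$.
\end{lemma}
\begin{proof}
We first define two families of pairs, $(\alpha_i,\psi_i)$ and $(\alpha'_j,\psi'_j)$, indexed by $i,j\geq1$.
\begin{itemize}
\item If $k$ is even, diagonalize $J$. Let $(\alpha_i,\psi_i)$ be the components of $(\alpha,\Psi)$ on which $J=1$, and let $(\alpha'_j,-\psi'_j)$ be those on which $J=-1$.
\item If $k$ is odd, identify $(\R^r,J)$ with $\mathbb C^{r/2}$. Let both families consist of the complex components of $(\alpha,\Psi)$.
\end{itemize}
In both cases the mean value $c_{ij}$ of $\psi'_j\wedge\alpha_i-\psi_i\wedge\alpha'_j$ is bounded by $C|[J,\Xi+(-1)^k\Xi\tr]|$. Since $\Sigma$ is connected, the Hodge Green operator provides forms $\eta_{ij}$ with
\[
 d\eta_{ij}=\psi'_j\wedge\alpha_i-\psi_i\wedge\alpha'_j-c_{ij}\,dV_h .
\]

For $\alpha=\alpha_0$, condition (A2) and compactness show that the jets of the $\alpha_i$ of some fixed order are linearly independent at every point. The same holds for the $\alpha'_j$, and both properties persist for nearby $\alpha$. Pointwise left inverses give function-valued differential operators $L_i,L'_j$, with uniform bounds, such that $L_i\alpha_{i'}=\delta_{ii'}$ and $L'_j\alpha'_{j'}=\delta_{jj'}$. Define a differential operator $P$ by
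\begin{align*}
 \int P\gamma\wedge\gamma'={}&\sum_i\int(L_i\gamma)\,\psi_i\wedge\gamma'
 +\sum_j\int(L'_j\gamma')\,\psi'_j\wedge\gamma\\
 &+\sum_{i,j}\int(L_i\gamma)\bigl(d(L'_j\gamma')\wedge\eta_{ij}-(L'_j\gamma')\,\psi_i\wedge\alpha'_j\bigr).
\end{align*}
Taking $\gamma'=\alpha'_j$ gives $P^t\alpha'_j=\psi'_j$. Taking $\gamma=\alpha_i$ and integrating by parts gives
\[
 \int(P\alpha_i-\psi_i)\wedge\gamma'=\sum_jc_{ij}\int L'_j\gamma'\,dV_h .
\]
So $\|P\alpha_i-\psi_i\|_{C^1}\leq C\max|c_{ij}|$.

For even $k$ take $B=\frac12J(P+P^t)+\frac12(P-P^t)$, which acts as $P$ where $J=1$ and as $-P^t$ where $J=-1$. For odd $k$ take $B=\frac12(P+P^t)$, where $P=P_1+JP_2$ with $P_1,P_2$ real. Then $\|B\alpha-\Psi\|_{C^1}\leq C\max|c_{ij}|$. The order of $P$ is fixed, and its coefficients are controlled by $\Psi$ with a fixed loss of derivatives. Lemma~\ref{lem:generate} finishes the proof.
\end{proof}

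\subsection{Nonsingular controls}
Given functions $u_0=1,u_1,\dots,u_{n_1}$ on $[0,1]$, define the iterated integrals $S_\emptyset=1$ and $S_{Ii}(x)=\int_0^xS_Iu_i$.

\begin{lemma}\label{lem:controls}
For every $s$ there are $u_1,\dots,u_{n_1}\in C_c^\infty(0,1)$ such that the functions $S_I$ with $|I|\leq s$ are linearly independent.
\end{lemma}
\begin{proof}
Work in the free associative algebra on $X_0,\dots,X_{n_1}$, truncated above degree $s$. The curve $S=\sum S_IX_I$ solves $S'=S\sum u_iX_i$, and we need its values to span the algebra.

Suppose that a piecewise constant control is given on $[0,x]$ and that a functional $\ell\neq0$ annihilates the values so far. If $\ell$ annihilated every continuation, it would vanish on $S(x)e^{t_1Y_1}\cdots e^{t_lY_l}$ for all $t_j\geq0$ and $Y_j\in\{X_0,X_0+X_1,\dots,X_0+X_{n_1}\}$. Differentiating in the $t_j$ and using the invertibility of $S(x)$ would give $\ell=0$. So some continuation enlarges the span, and finitely many continuations suffice.

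Rescale the interval to $[0,1]$, which multiplies each $S_I$ by a nonzero constant. Independence is open under $L^1$ perturbations of the $u_i$, so we may take them in $C_c^\infty(0,1)$.
\end{proof}

\section{Exact realization}\label{sec:exact}

We keep the hypotheses of Theorem~\ref{thm:realization} and the data of Lemma~\ref{lem:solve}.

\subsection{Background metrics}
A \emph{background} is a function $N=1+\sum_{i\geq1}v_i(t)N_i$ with smooth $v_i$ and $\sum|v_i|\leq1/4$. Define the Picard terms
\[
 \phi_1=\int_0^tA_N\alpha_0,\qquad \phi_{j+1}=\int_0^tA_Nd_\Sigma\phi_j .
\]
They satisfy $\|\phi_j\|_{C^l(\Sigma)}+t\|\dot\phi_j\|_{C^l(\Sigma)}\leq C_{j,l}t^j$. The constants do not depend on the background, because no $t$-derivative of $N$ occurs. Form the Borel sum $\phi=\sum_j\chi(t/t_j)\phi_j$, where $\chi$ is a cutoff equal to one near $0$ and $t_j\to0$ is a sufficiently rapid sequence independent of $N$. Put $\alpha=\alpha_0+d_\Sigma\phi$ and $\rho=\dot\phi-A_N\alpha$. Then $\phi$ is smooth for $t>0$, $\phi(0)=0$, and
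\begin{equation}\label{eq:flat}
 \|\dot\phi(t)\|_{C^l(\Sigma)}\leq C_l,\qquad \|\rho(t)\|_{C^l(\Sigma)}\leq C_{l,a}t^a\qquad\text{for all }l,a,
\end{equation}
uniformly over all backgrounds.

For $j\geq1$ set
\[
 s=s_0(j+2)+1,\qquad l_1=s+j+3,\qquad \kappa=l_1+l_0+n+4,
\]
and fix controls $u_i$ given by Lemma~\ref{lem:controls} for this $s$, extended by zero. We say that $N$ has a \emph{layer of type $j$ at scale $\delta$} if, with $\tau=\delta^\kappa$,
\begin{equation}\label{eq:layer}
 v_i(t)=\tau^{j+1}u_i\bigl((t-2\delta)/\tau\bigr)\qquad\text{for }\delta\leq t\leq3\delta .
\end{equation}

\subsection{One correction}

\begin{proposition}\label{prop:step}
For each $j\geq1$ there is $a_j$, and for each integer $a\geq a_j$ there is $\delta(j,a)>0$, such that the following holds for $\delta\leq\delta(j,a)$. Let $N$ be a background with a layer of type $j$ at scale $\delta$. Let $g$ be a smooth metric on $M$, and let $F=F_0+d\omega\in\X$ with $\omega$ smooth in the interior. Assume that
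\begin{equation}\label{eq:hyp}
 g=N^2dt^2+h\ \text{ and }\ \omega=\phi\ \text{ for }t\leq3\delta,\qquad \epsilon_g(F)\leq\delta^a .
\end{equation}
Then there are a smooth function $\widehat N$ supported in $\{2\delta<t<2\delta+\tau\}$, with $\|\widehat N\|_{C^j(M)}\leq\delta$, and a form $\omega'$, smooth in the interior and equal to $\phi$ for $t\leq\delta$, such that
\[
 \epsilon_{g'}(F_0+d\omega')\leq\delta^{a+2}.
\]
Here $g'$ is obtained from $g$ by replacing $N$ with $N+\widehat N$.
\end{proposition}
\begin{proof}
Constants may depend on $j$ and $a$, but not on $\delta$, $N$, $g$, or $F$.

\emph{Step 1: a nearby exact solution.} Let $F^\sharp$ be the harmonic element of $\X$. By \eqref{eq:defect}, $\|F\|\leq C$ and
\[
 2\|F-F^\sharp\|^2=\epsilon_g(F)^2-\epsilon_g(F^\sharp)^2 .
\]
So the smooth closed form $G_0=\frac12(F^\sharp+J^{-1}{*F^\sharp})$ satisfies $*G_0=JG_0$ and $\|G_0-F\|\leq C\delta^a$.

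We now correct its cohomology class. For $w\in R\subset W$, let $F^w$ be the combination of the components of $F$ that represents $w$. Define $\pi,\pi_0:R\to\R^r$ by $\pi w=\int F^w\wedge F$ and $\pi_0w=\int F^w\wedge G_0$. These maps determine the classes of $F$ and $G_0$ in $H^k(M)^r$, and $|\pi-\pi_0|\leq C\delta^a$.

The map $(\pi,J\pi):R\oplus R\to\R^r$ depends only on $(W,J)$. It is injective, because (A2) gives $R\cap JR=0$. Hence $(\pi_0,J\pi_0)$ has a uniformly bounded left inverse, and there is a matrix $Z_0=1+O(\delta^a)$ with $Z_0\pi_0=\pi$ and $Z_0J\pi_0=J\pi$. Put $Z=\frac12(Z_0+J^{-1}Z_0J)$ and $G=ZG_0$. Then
\[
 *G=JG,\qquad\|G-F\|\leq C\delta^a,\qquad G-F=d\xi\ \text{ on }M_\delta
\]
for a smooth $\xi$. Adding closed forms to $\xi$, we arrange that it has no $dt$ component for $\delta\leq t\leq3\delta$ and that $\Psi=\xi(2\delta)$ is coclosed and orthogonal to $K$.

\emph{Step 2: estimates in the collar.} Let $\gamma=d_\Sigma\xi$. By \eqref{eq:collar},
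\begin{equation}\label{eq:xi}
 \dot\xi=A_N\gamma-\rho .
\end{equation}
The operator $d_\Sigma A_1$ is self-adjoint, and its square on exact forms is $\Delta_\Sigma$. Also $\|N-1\|_{C^l(\Sigma)}\leq C_l\delta$ for $\delta\leq t\leq3\delta$. Write $\|\cdot\|_l$ for the norm of $L^2(dt;H^l(\Sigma))$, defined by powers of $1+\Delta_\Sigma$. For $\chi\in C_c^\infty((\delta,3\delta);[0,1])$, integration by parts in $t$ and \eqref{eq:xi} give
\begin{align*}
 \|\partial_t(\chi\gamma)\|_l+\|\chi\gamma\|_{l+1}
 &\leq C\|(\partial_t-d_\Sigma A_1)(\chi\gamma)\|_l\\
 &\leq C\|\dot\chi\gamma\|_l+C\delta\|\chi\gamma\|_{l+1}+C\delta^a .
\end{align*}
Only finitely many $l$ are needed, so the middle term can be absorbed for small $\delta$. Start from $\|\gamma\|_0\leq C\delta^a$ and use nested cutoffs. We obtain $\|\gamma(t)\|_{H^l}\leq C\delta^{a-l-1}$ for $2\delta\leq t\leq5\delta/2$.

This controls the coexact part of $\Psi$. For the harmonic part, put $\alpha_*=\alpha(2\delta)$. Stokes' theorem gives
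\[
 \Xi:=\int_\Sigma\Psi\wedge\alpha_*\tr=\int_{M_{2\delta}}(G-F)\wedge F\tr=O(\delta^a).
\]
Since $Q$ is nondegenerate on $W\supset R$, the map $W\to H^k(M)$ is onto. So the components of $\alpha_*$ span the annihilator of $K$ in $H^k(\Sigma)$. Therefore $\Xi$ and the coexact part control the harmonic part of $\Psi$. Together with \eqref{eq:xi} and Sobolev embedding, this yields
\begin{equation}\label{eq:eta}
 \|\Psi\|_{C^{l_1+l_0}}+\sup_{2\delta\leq t\leq2\delta+\tau}\|\dot\xi(t)\|_{C^1}\leq C\eta,\qquad
 \eta=\delta^{a-l_1-l_0-n}.
\end{equation}
Note that $\tau\eta=\delta^{a+4}$. We choose $a_j\geq4$ so that $\eta\leq\tau^{2s+j+1}$ for $a\geq a_j$.

Next,
\[
 Q_{M_{2\delta}}(G)-Q_{M_{2\delta}}(F)=\Xi+(-1)^k\Xi\tr+O(\delta^{2a}).
\]
The first matrix commutes with $J$ by \eqref{eq:commute}. The second is $J-Q_{\{t\leq2\delta\}}(F)$, which commutes with $J$ up to $O(\delta^{2a})$ by \eqref{eq:commute} and \eqref{eq:flat}. Also $\alpha_*=\alpha_0+O(\delta)$ in every $C^l$. Lemma~\ref{lem:solve} thus gives $f_I$ and $\vartheta$ with
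\begin{equation}\label{eq:B}
 \|f_I\|_{C^{l_1}}\leq C\eta,\qquad
 \|B\alpha_*-\Psi-d_\Sigma\vartheta\|_{C^1}\leq C\tau\eta,\qquad B=\sum_{|I|\leq s_0}T_IA_{f_I}.
\end{equation}

\emph{Step 3: steering across the layer.} Put $x=(t-2\delta)/\tau\in[0,1]$. Choose $\theta_I\in C_c^\infty(0,1)$ with $\int\theta_IS_{I'}=\delta_{II'}$ for $|I|,|I'|\leq s$. Let $\tau_I=\tau^{|I|+(j+1)|I|_+}$, where $|I|_+$ counts the nonzero letters of $I$. Define
\[
 \widehat N=\sum_{|I|\leq s_0}(\tau\tau_I)^{-1}\theta_I(x)f_I .
\]
Since $(\tau\tau_I)^{-1}\leq\tau^{-s}$, for small $\delta$ we have
\[
 \|\widehat N(t)\|_{C^{l_1}(\Sigma)}\leq C\tau^{-s}\eta,\qquad
 \|\widehat N\|_{C^j(M)}\leq C\tau^{-s-j}\eta\leq\delta .
\]

Consider formal series in noncommuting letters $A_{N_i}$ of degree one and $A_{f_I}$ of degree zero. Let $\dot\U=A_N\U$ with $\U(2\delta)=1$. The coefficients of $\U^{\pm1}$ in degree $l$ are $O(\tau^l)$ in the layer. Differentiation in $t$ shows that
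\[
 \U^{-1}P\,\U=\sum_I\tau_IS_I(x)\,T_IP .
\]
The series
\[
 \mathcal Z(t)=\U(t)\int_{2\delta}^t\U^{-1}A_{\widehat N}\,\U\,dt'
\]
solves $\dot{\mathcal Z}=A_N\mathcal Z+A_{\widehat N}\U$. By the choice of the $\theta_I$, the series $\mathcal Z(2\delta+\tau)$ agrees with $\U(2\delta+\tau)B$ in degrees at most $s$.

Truncate $\mathcal Z(t)$ above degree $s$, interpret products as in Section~\ref{sec:Lie}, and apply the result to $\alpha_*$. This defines a $p$-form $\zeta(t)$ with $\zeta(2\delta)=0$ and $\|\zeta\|_{C^1(\Sigma)}\leq C\tau^{-s}\eta$. Iterating $\dot\alpha=d_\Sigma A_N\alpha+d_\Sigma\rho$ and using \eqref{eq:flat}, we have
\[
 \alpha(t)=\alpha_*+d_\Sigma(\U_{\leq s}(t)-1)\alpha_*+O(\tau^{s+1})
\]
in the layer. Consequently
\begin{equation}\label{eq:zeta}
 |\dot\zeta-A_Nd_\Sigma\zeta-A_{\widehat N}\alpha|\leq C\tau^{s+1}\tau^{-s}\eta=C\tau\eta,\qquad
 \|\zeta(2\delta+\tau)-B\alpha_*\|_{C^1}\leq C\tau\eta .
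\end{equation}

\emph{Step 4: gluing.} By \eqref{eq:eta}--\eqref{eq:zeta}, the form $\beta=\zeta(2\delta+\tau)-\xi(2\delta+\tau)-d_\Sigma\vartheta$ satisfies $\|\beta\|_{C^1}\leq C\tau\eta$. Extend $\vartheta$ to $M$, independently of $t$ in the collar. Take $\chi(t)$ equal to one for $t\leq5\delta/2$ and zero for $t\geq3\delta$, with $|\dot\chi|\leq C/\delta$. Set
\[
 \omega'-\omega=\begin{cases}
 0,&t\leq2\delta,\\
 \zeta,&2\delta\leq t\leq2\delta+\tau,\\
 \xi+d\vartheta+\chi\beta,&\text{on }M_{2\delta+\tau}.
 \end{cases}
\]
This is continuous and piecewise smooth. We estimate the error $*_{g'}F'-JF'$ of $F'=F_0+d\omega'$ in each region. For $t\leq2\delta$ it is $O(\delta^{a+4})$ by \eqref{eq:flat}. In the layer it is bounded by a constant times
\[
 |\rho+(\dot\zeta-A_Nd_\Sigma\zeta-A_{\widehat N}\alpha)-A_{\widehat N}d_\Sigma\zeta|
 \leq C(\tau\eta+\tau^{-2s}\eta^2)\leq C\delta^{a+4}.
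\]
On $M_{2\delta+\tau}$ we have $F'=G+d(\chi\beta)$, so the error is $O(\tau\eta/\delta)=O(\delta^{a+3})$ and is supported in $\{t\leq3\delta\}$. Thus $\epsilon_{g'}(F')<\delta^{a+2}$ for small $\delta$. Finally, approximate $\omega'-\omega$ in $H^1$ by a smooth form vanishing for $t\leq\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realization}}
We first arrange \eqref{eq:hyp} with $a=a_1$, for every background and all $\delta$ below a threshold independent of the background. Cut $\phi$ off near $t=1$ and let $F=F_0+d\phi$. By \eqref{eq:commute} and \eqref{eq:flat}, the matrix $Q_0=Q_{M_{3\delta}}(F)$ equals $J+O(\delta)$. It differs by $O(\delta^{2a+1})$ from $Q_1=\frac12(Q_0+J^{-1}Q_0J)$. The matrix $P=Q_1J\tr$ is symmetric and positive definite, and it commutes with $J$.

Choose $r$ disjoint balls in the interior of $M_{3\delta}$, and give them Euclidean metrics of unit volume. On the $i$th ball set
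\[
 G_i=(P/2)^{1/2}\bigl(e_i\,\Theta+J\tr e_i\,{*\Theta}\bigr),\qquad \Theta=dx_1\wedge\dots\wedge dx_k .
\]
Then $*G_i=JG_i$ and $\sum_i\int G_i\wedge G_i\tr=Q_1$. By the Poincar\'e lemma we can change the potential of $F$ near the balls so that $F=G_i$ on them. Let $X$ be the complement of the open balls in $M_{3\delta}$. Then $Q_X(F)=Q_0-Q_1=O(\delta^{2a+1})$.

Apply Proposition~\ref{prop:null} on $X$, with the metric already chosen near $\partial X$. Its constant $C_0$ does not depend on $X$. We obtain a metric and a form satisfying \eqref{eq:hyp} with strict inequality. After a small perturbation of the metric inside $X$, its Weyl tensor is nonzero at some point there.

Now let $\delta_\ell=4^{-\ell}$ for $\ell\geq\ell_0$, with $\ell_0$ large. Decrease the thresholds so that $\delta(j,a)\leq4^{-a-1}$ and so that the functions in \eqref{eq:layer} satisfy $\sum\|v_i\|_{C^j}\leq\delta$ for $\delta\leq\delta(j,a)$. Choose nondecreasing sequences $j(\ell)\to\infty$ and $a(\ell)$, starting at $1$ and $a_1$, such that
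\[
 a(\ell)\geq a_{j(\ell)},\qquad a(\ell+1)\leq a(\ell)+1,\qquad \delta_\ell\leq\delta\bigl(j(\ell),a(\ell)\bigr).
\]
To do so, keep each pair $(j,a)$ until $\delta_\ell$ is small enough for the next one. Let $N$ have a layer of type $j(\ell)$ at each scale $\delta_\ell$ and equal one elsewhere. This is a background.

Start with the metric and form constructed above at scale $\delta_{\ell_0}$, and apply Proposition~\ref{prop:step} at each scale in turn. Its hypotheses persist, because
\[
 3\delta_{\ell+1}\leq\delta_\ell,\qquad
 \delta_\ell^{a(\ell)+2}\leq(\delta_\ell/4)^{a(\ell)+1}\leq\delta_{\ell+1}^{a(\ell+1)} .
\]
The corrections have disjoint supports and tend to zero in every $C^j$. So the metrics $g_\ell$ converge smoothly to a metric $g$ that agrees with $dt^2+h$ to infinite order at $t=0$. The Weyl tensor inside $X$ is unchanged. By \eqref{eq:defect}, the corresponding forms $F_\ell\in\X$ satisfy $\|F_\ell\|^2_{L^2(g_\ell)}\to r$, and hence $\|F_\ell\|^2_{L^2(g)}\to r$. Thus $\inf_\X\epsilon_g=0$, which means that $J_g|_W=J$.\qed

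\section{Prescribed spectrum, attainment, and equality}\label{sec:spectral}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ball}}
\emph{Step 1: the topological block.} Let $R_1\subset\V$ consist of the classes with harmonic trace. It maps onto $H^k(M)$ and has dimension $b+2I_k$. By \eqref{eq:LambdaJ} it is $Q$-orthogonal to $[\varphi]$ for coexact $\varphi$. An element of $R_1$ orthogonal to $R$ is exact, so its trace is zero and it lies in $R$. If it is also orthogonal to $R_1$, it vanishes by duality. Hence $Q$ is nondegenerate on $R_1$.

Write $R=R'\oplus R_0$, where $R_0$ is the radical of $Q|_R$, of dimension $I_k$. Then $R_1=R'\oplus R_0\oplus R_0^*$, with $R_0^*$ isotropic and orthogonal to $R'$. By \eqref{eq:LambdaJ} and the hypothesis on $E_0$, the space $([E_0],Q)$ is the orthogonal sum of a copy of $(R',-Q)$ and $m-1$ hyperbolic planes.

Put $W_0=R_1\oplus[E_0]$. Let $Y\subset W_0$ be spanned by $R_0^*$, the diagonal of the two copies of $R'$, and one isotropic line in each hyperbolic plane. Then $Y=Y^\perp$, $\dim Y=b_k(M)+m-1$, and $Y\cap R=0$. It follows that $Y$ maps onto $H^k(M)$, so its exact classes form a subspace of dimension $m-1$.

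Choose a basis $y_i$ of $Y$ and a basis $y_i'$ of an isotropic complement, with $Q(y_i,y_j')=\delta_{ij}$. For $\lambda>0$ define
\[
 Jy_i=\lambda^{-1}y_i',\qquad Jy_i'=(-1)^k\lambda y_i .
\]
This satisfies (A1). As $\lambda\to\infty$, the space $JR$ converges to a subspace of $Y$, so $R\cap JR=0$ for large $\lambda$.

The exact classes in $W_0$ correspond bijectively to the forms $\varphi\in E_0\oplus(\mathcal H^p(\Sigma)\ominus K)$. Consider the eigenvalues of $Q([\varphi],J[\varphi])$ on this space, relative to the $L^2(\Sigma)$ norm. By the min--max principle, $m-1$ of them tend to zero as $\lambda\to\infty$ and the others tend to infinity. Fix $\lambda$ so that $R\cap JR=0$, the former eigenvalues are below $1/L$, and the latter are above $L$.

\emph{Step 2: adding eigenforms.} Take $L'\geq L$ so large that the span $E$ of the coexact eigenforms with $\mu_j\leq L'$ contains $E_0$. Put $E_1=E\ominus E_0$ and $W=W_0\oplus[E_1]$, and define
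\[
 J[\varphi]=[\curl^{-1}\sqrt{\Delta_\Sigma}\,\varphi]\qquad(\varphi\in E_1).
\]
Then (A1) holds, and $W$ consists of all classes with trace in $d_\Sigma E\oplus\mathcal H^k(\Sigma)$. A nonzero form in this last space cannot vanish to infinite order at a point. Otherwise, applying a polynomial in $\Delta_\Sigma$ would give an eigenform with the same property, contrary to Aronszajn's unique continuation theorem \cite{Aronszajn} on the connected manifold $\Sigma$. So (A2) follows from $R\cap JR=0$.

\emph{Step 3: a product collar of fixed length.} The equation $\dot\phi=A_1(\alpha_0+d_\Sigma\phi)$ with $\phi(0)=0$ is now a linear ordinary differential equation in $(E\oplus\mathcal H^p(\Sigma))^r$. By \eqref{eq:collar}, its solution gives representatives $F^w$ of the classes $w\in W$ with $*F^w=F^{Jw}$ on $[0,T]\times\Sigma$, for the metric $dt^2+h$ and any $T<1$. Moreover,
\[
 \int_{M_T}F^w\wedge F^{Jw'}=Q(w,Jw')-\int_{[0,T]\times\Sigma}\langle F^w,F^{w'}\rangle .
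\]
For this symmetric form, $W_0$ and $[E_1]$ are orthogonal. It is positive definite on $W_0$ for a small $T$ that does not depend on $L'$. For $\varphi\in E_1$ we have $F^{[\varphi]}=d(e^{-t\sqrt{\Delta_\Sigma}}\varphi)$ in the collar, so the form equals $\langle\sqrt{\Delta_\Sigma}\,e^{-2T\sqrt{\Delta_\Sigma}}\varphi,\varphi\rangle>0$. Fix $T$, and then fix $L'$ with $L'\tanh(L'T)>L$.

Restriction thus embeds $W$ in $\V(M_T)$ and preserves (A1). By dimension, its image consists of all classes with trace in $d_\Sigma E\oplus\mathcal H^k(\Sigma)$, so it contains $H^k(M_T,\partial M_T)$. Condition (A2) persists, because the traces of $F^w$ and $F^{Jw}$ together solve a linear ordinary differential equation in $t$.

Apply Theorem~\ref{thm:realization} on $M_T$ and attach the product collar. This gives a smooth metric $g$ on $M$. On $M_T$ the harmonic representatives are $F^w+d\omega^w$, where $\omega^w$ has zero tangential trace. Subtracting an exact form, we may assume that $\omega^w$ vanishes at $t=T$, so that its extension by zero is in $H^1$. The glued column lies in $\X$ and has $\epsilon_g=0$. Hence $J_g|_W=J$.

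\emph{Step 4: the spectrum.} By \eqref{eq:LambdaJ}, $\Lambda_g=\sqrt{\Delta_\Sigma}$ on $E_1$. It also preserves $E_0\oplus\mathcal H^p(\Sigma)$, where its positive eigenvalues are those of Step~1. So it preserves the space of coexact forms orthogonal to $E$.

On that space we argue as in \cite[\S6]{CHL}. Let $\omega$ be any extension of such a form $\varphi$, and let $u(t)$ be the orthogonal projection of the tangential part of $\omega$ onto that space. Then
\[
 \|d\omega\|^2\geq\int_0^T\bigl(\|\dot u\|^2+L'^2\|u\|^2\bigr)dt\geq L'\tanh(L'T)\|\varphi\|^2 .
\]
All remaining eigenvalues therefore exceed $L$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:ball}, take $h$ round and $m=1$, and choose $E_0$ among the eigenforms above level $L$. Multiply $g$ by a conformal factor equal to $e^{-2t}$ near $\Sigma$. This makes it Euclidean there and does not change $\Lambda_g$. On the Euclidean ball the Steklov operator is $\sqrt{\Delta_\Sigma}$ on coclosed forms, and $\mu_1=\dots=\mu_{D_p}=p+1$ \cite[Theorem~8.1]{Karpukhin}. If $b\leq1$ and $m\leq D_p/2$, then $b+2m-1\leq D_p$, so \eqref{eq:HPS2} is an equality.\qed

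\subsection{Self-dual trial forms}
Here $g$ is any metric inducing $h$, the boundary may be disconnected, and forms are complex. Let $F^\pm$ be the components of a $k$-form $F$ in the eigenspaces of the involution $\bar c\,*_g$. The Hermitian form $\mathcal Q(F,G)=c\int\bar F\wedge G$ satisfies
\[
 \mathcal Q(F,F)=\|F^+\|^2-\|F^-\|^2,\qquad
 \mathcal Q(F_\varphi,F_\varphi)=\langle\varphi,c\curl\varphi\rangle .
\]
Let $\mathcal E$ be the space of coclosed $H^{1/2}$ forms orthogonal to $K$. It is complete for the norm $q_g^{1/2}$, since $\Lambda_g$ is elliptic of order one on coclosed forms \cite[Theorem~1.1]{CHL}. Let $\mathcal E^\pm\subset\mathcal E$ be the positive and negative spectral subspaces of $c\curl$. We say that $\varphi$ has \emph{type $\pm$} if $F_\varphi=F_\varphi^\pm$.

\begin{lemma}\label{lem:trial}
On a subspace of $\mathcal E^\pm$ of codimension at most $b^\mp$ there is a linear map $x\mapsto y\in\mathcal E$, with $y$ $L^2$-orthogonal to $\mathcal E^\pm$, such that $x+y$ has type $\pm$ and
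\[
 q_g(x+y)\leq\langle\sqrt{\Delta_\Sigma}\,x,x\rangle .
\]
\end{lemma}
\begin{proof}
We treat the upper sign. Let $\mathcal E'$ be the $L^2$-orthogonal complement of $\mathcal E^+$ in $\mathcal E$. For $y\in\mathcal E'$ we have $\mathcal Q(F_y,F_y)\leq0$, so $2\|F_y^-\|^2\geq q_g(y)$. Thus $y\mapsto F_y^-$ is injective and has closed range in the space of $L^2$ harmonic fields $G$ with $G=G^-$.

Let $G$ be orthogonal to this range. By \eqref{eq:LambdaJ}, its weak trace is $d_\Sigma x$ for some $x\in\mathcal E^+$. So $G_0=G-F_x$ is a harmonic field with zero tangential trace, and it represents an element of $R\otimes\mathbb C$. Since $\mathcal Q(F_x,G_0)=0$,
\[
 \mathcal Q(G_0,G_0)=\mathcal Q(G,G)-\mathcal Q(F_x,F_x)\leq-\|G\|^2 .
\]
The range therefore has codimension at most $b^-$. Hence, for $x$ in a subspace of $\mathcal E^+$ of codimension at most $b^-$, there is a unique $y\in\mathcal E'$ with $F_{x+y}^-=0$. Then
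\[
 q_g(x+y)=\langle x,c\curl x\rangle+\langle y,c\curl y\rangle\leq\langle\sqrt{\Delta_\Sigma}\,x,x\rangle .\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:attain} and~\ref{thm:classification}}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
Apply Lemma~\ref{lem:trial} on the span of the first $m+b^\mp$ eigenforms in $\mathcal E^\pm$. Since $\|x+y\|\geq\|x\|$, the min--max principle gives $\ts_m\leq\mu^\pm_{m+b^\mp}$ for every $g$.

In Theorem~\ref{thm:main}, let the complexification of $E_0$ be spanned by the first $m-1+b^-$ eigenforms in $\mathcal E^+$ and the first $m-1+b^+$ in $\mathcal E^-$. For odd $k$ choose these in conjugate pairs. For large $L$, the resulting metric has $\ts_m$ equal to \eqref{eq:max}.

If $\mu_j^+=\mu_j^-$ for all $j$ and $b^+=b^-$, then \eqref{eq:max} equals $\mu_{b+2m-1}$. This holds when $p$ is even. It also holds for the ball with round boundary, since $b=0$ and a reflection of the sphere anticommutes with $\curl$.
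\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(a) The construction in the previous proof, with $m=1$ and $L$ large, gives a metric with $\ts_j=\mu_j^\circ$ for all $j\leq m_0$. So the condition is sufficient.

Conversely, suppose that $\ts_m=\mu_{b+2m-1}$ for all $m\leq m_0$. Then $\ts_m\geq\mu_{b+m}\geq\mu^\circ_m$. We show by induction that $\ts_m=\mu_m^\circ$ and that the $m$th eigenform can be chosen of type $+$ or $-$. Let $\varphi_1,\dots,\varphi_{m-1}$ be so chosen, with $a^\pm$ of them of type $\pm$.

By Lemma~\ref{lem:trial}, there are spaces $U^\pm\subset\mathcal E$ of forms of type $\pm$, with $\dim U^++\dim U^-\geq m$, on each of which $q_g(\varphi)\leq\mu_m^\circ\|\varphi\|^2$. For one of the signs, $\dim U^\pm>a^\pm$. Forms of opposite types are $q_g$-orthogonal, so some $0\neq\varphi\in U^\pm$ is $q_g$-orthogonal to all the $\varphi_i$. It is then also $L^2$-orthogonal to them. Hence $\ts_m\leq\mu_m^\circ$. Equality follows, and $\varphi$ is an eigenform. This completes the induction and proves (a).

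(b) Here $\mu^\circ_m=\mu_m$. For connected $\Sigma$ the condition in (a) reads $\mu_m=\mu_{2m-1}$ for all $m\leq m_0$. It is empty for $m_0=1$. For $m_0\geq2$ it is equivalent to $\mu_2=\mu_{2m_0-1}$, since consecutive intervals $[m,2m-1]$ overlap when $m\geq2$.

Finally, suppose that $\Sigma$ is disconnected and $\ts_1=\mu_1$. Take an eigenform $x\ne0$ of $c\curl$ with eigenvalue $\pm\mu_1$, supported on one component. Since $b=0$, Lemma~\ref{lem:trial} applies to $x$ and gives
\[
 \mu_1\bigl(\|x\|^2+\|y\|^2\bigr)\leq q_g(x+y)\leq\mu_1\|x\|^2 .
\]
So $y=0$, and $*F_x$ is a constant multiple of $F_x$. Both the tangential and the normal trace of $F_x$ therefore vanish on a second component. Extend $M$ slightly across that component and extend $F_x$ by zero. The result is a harmonic field vanishing on an open set, so $F_x=0$ by unique continuation. This contradicts $i^*F_x=d_\Sigma x\neq0$.
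\end{proof}

\end{document}
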